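\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=4cm, bottom=3.5cm, left=2cm, right=2cm]{geometry}

\title{Furstenberg systems and independence of orbits along $n\sin n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
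\newcommand{\m}{\mathbf{m}}
\newcommand{\Lip}{\textup{Lip}}

\begin{document}
\maketitle
\begin{abstract}
The statistical behaviour of a bounded sequence is recorded by certain measure-preserving systems called its \emph{Furstenberg systems}. A. Best and A. Ferr\'e Moragues have asked for a description of the Furstenberg systems of the sequence $g(S^{\lfloor n\sin\omega n\rfloor}y)$, where $\omega/\pi$ is irrational, $S$ is an arbitrary invertible measure-preserving transformation, $g$ is a bounded function and $y$ is a typical point.

We give such a description for every $\omega$ and every $S$. The empirical measures of the sequence converge, in probability with respect to $y$, to an explicit measure built from nilmanifolds. The resulting system is always the direct product of a Bernoulli shift and a system that is either trivial or the rotation of the circle by a multiple of $\omega$.

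The limiting process is independent and identically distributed if $S$ is weakly mixing, and for any given ergodic $S$ this is so for all but countably many $\omega$. On the other hand, for every $\omega$ there is an $S$ for which the rotation is present.
\end{abstract}
\tableofcontents

\section{Introduction}
The first step in H. Furstenberg's proof of Szemer\'edi's theorem \cite{furst} is to replace a set of integers by a measure-preserving system with the same statistics. The construction applies to any sequence $c=(c(n))_{n\in\Z}$ with values in a closed disc $\mathcal{D}\subset\C$. Write $\sigma$ for the left shift on any space of two-sided sequences, $[N]$ for the set $\{1,\ldots,N\}$, and $\E_{n\in[N]}$ for the average over that set.
\begin{definition}[Furstenberg system]
The \emph{empirical measures} of $c$ are the measures $\E_{n\in[N]}\delta_{\sigma^nc}$ on $\mathcal{D}^\Z$. If $\kappa$ is a weak-$*$ limit point of these measures then $(\mathcal{D}^\Z,\kappa,\sigma)$ is said to be a \emph{Furstenberg system} of $c$.
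\end{definition}
Now let $S$ be an invertible measure-preserving transformation of a standard probability space $(Y,\nu)$, let $g:Y\to\mathcal{D}$ be measurable, and let $a(n)$ be a sequence of integers. Sampling the orbit of $y\in Y$ at the times $a(n)$ gives the sequence
\[
c_y(n):=g(S^{a(n)}y).
\]
N. Frantzikinakis \cite{fr.hardy} studied these sequences when $a(n)=\lfloor n^{3/2}\rfloor$, and for other smooth, non-oscillating choices of $a$. He showed that, after passing to a suitable subsequence of values of $N$, the Furstenberg system of $c_y$ is \emph{strongly stationary} for almost every $y$. This means that its statistics are unchanged by dilations of the time variable.

The standard example of an oscillating sequence is
\begin{equation}\label{eq:a}
a(n)=\lfloor n\sin\omega n\rfloor,\qquad\omega/\pi\notin\Q.
\end{equation}
Answering a question from \cite{fr.problems}, Best and Ferr\'e Moragues \cite{bfm} recently proved that the multiple ergodic averages along $a(n),2a(n),\ldots,ra(n)$ have the same limit as those along $n,2n,\ldots,rn$. They then posed the problem of describing the Furstenberg systems of $c_y$ for typical $y$ \cite[Problem 1.1]{bfm}. This requires one to understand averages along $a(n),a(n+1),\ldots,a(n+r)$, which are not multiples of a single sequence and so are not covered by their theorem. Our first result evaluates these averages.
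\begin{theorem}[Existence of the Furstenberg system; rough statement]\label{thm:exist.rough}
Let $a(n)$ be given by (\ref{eq:a}). Then there are explicit measures $\kappa_y$ such that the empirical measures of $c_y$ converge to $\kappa_y$ in $\nu$-probability. In particular, every sequence of values of $N$ tending to infinity has a subsequence along which they converge to $\kappa_y$ for almost every $y$.
\end{theorem}
The measures $\kappa_y$ are described in Theorem \ref{thm:exist}.
\begin{remark}
The word `typical' is thus understood as in \cite{fr.hardy}, with the additional information that the limit does not depend on the subsequence. We do not prove almost-everywhere convergence along the full sequence of values of $N$. That would be a pointwise multiple ergodic theorem of arbitrary order.
\end{remark}
Our main theorem determines the structure of the limiting system. Write $\T:=\R/2\pi\Z$. For $m\ge1$ let $R_{m\omega}$ be the rotation of $\T$ by $m\omega$, and let $R_0$ be the one-point system. We allow Bernoulli shifts to be trivial or to have infinite entropy.
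\begin{theorem}[Structure of the Furstenberg system]\label{thm:structure}
For almost every $y$ the system $(\mathcal{D}^\Z,\kappa_y,\sigma)$ is isomorphic to the direct product of a Bernoulli shift and $R_{m\omega}$, for some integer $m=m(y)\ge0$. The Bernoulli shift is non-trivial unless $g$ is almost everywhere constant on the ergodic component of $y$.
\end{theorem}
Often one can say more. Write $e(t):=\exp(2\pi it)$, and let $\Lambda(S)$ be the countable group of those $t\in\R$ for which $e(t)$ is an eigenvalue of $S$.
\begin{theorem}[Independence]\label{thm:iid}
Suppose that $S$ is ergodic, and that either
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $S$ is weakly mixing; or
\item $e^{i\omega}$ is not a root of any non-zero polynomial with coefficients in $\Lambda(S)$.
\end{enumerate}
Then $\kappa_y=(g_*\nu)^\Z$ for almost every $y$.
\end{theorem}
For a given $S$, condition (ii) excludes only countably many $\omega$. It holds, for instance, when $\omega=1$ and $S$ is the rotation of $\R/\Z$ by $\sqrt2$. Some such condition is needed, however, since we show in Example \ref{ex:rotation} that for every $\omega$ there is an $S$ for which $m=1$.

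As in \cite{fr.hardy}, information about Furstenberg systems leads to an ergodic theorem for transformations that need not commute. We write $\mathcal{I}_S$ for the $\sigma$-algebra of $S$-invariant sets.
\begin{corollary}\label{cor:noncommuting}
Let $S,S'$ be invertible measure-preserving transformations of $(Y,\nu)$, and suppose that $S'$ has zero entropy. Then for all $f,g\in L^\infty(\nu)$ we have
\[
\E_{n\in[N]}f(S'^{\,n}y)\,g(S^{\lfloor n\sin\omega n\rfloor}y)\to\E(f|\mathcal{I}_{S'})(y)\,\E(g|\mathcal{I}_S)(y)\qquad\text{in }L^2(\nu).
\]
\end{corollary}
In Section \ref{sec:nil} we construct the measures $\kappa_y$. In Section \ref{sec:local} we use continued fractions to approximate $n\sin\omega n$ by polynomials on short progressions, an idea we take from \cite{bfm}. Our version uses two common differences at once, which allows us to treat all $\omega$ together, with no Diophantine condition. In Sections \ref{sec:char} and \ref{sec:equi} we combine this with the theory of characteristic factors and a theorem of B. Green and T. Tao to prove Theorems \ref{thm:exist.rough} and \ref{thm:iid}.

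In Section \ref{sec:indep} we show that, once the value of $\omega n$ modulo $2\pi$ is known, the past of the limiting process is almost independent of its future. The reason for this depends on whether $e^{i\omega}$ is transcendental or algebraic. In Section \ref{sec:bernoulli} we deduce Theorem \ref{thm:structure} using J.-P. Thouvenot's relative isomorphism theory. Two lemmas are proved in the appendices.

\section{Nilflows and the limiting process}\label{sec:nil}
In this section we collect the results we need about nilmanifolds, and give a precise version of Theorem \ref{thm:exist.rough}.

A \emph{nilmanifold} is a quotient $G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. We fix a Riemannian metric on each nilmanifold and a Euclidean norm on each Lie algebra. The $\Q$-span of $\log\Gamma$ gives a rational structure on the Lie algebra $\g$ of $G$. A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subset\Z$; we also regard it as a linear functional on $\g$. A \emph{nilflow} is a flow $T_t\xi=\exp(tA)\xi$ on $G/\Gamma$, where $A\in\g$, equipped with Haar measure. Any point of $G/\Gamma$ may be regarded as the identity coset, at the cost of replacing $\Gamma$ by a conjugate.
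\begin{theorem}[Orbit closures; see \cite{agh,shah}]\label{thm:orbit}
Let $\mathfrak{a}$ be an abelian subalgebra of $\g$, let $\h$ be the smallest rational subalgebra containing it, and let $H=\exp\h$. Then the closure of $\exp(\mathfrak{a})\Gamma$ in $G/\Gamma$ is the nilmanifold $H/(H\cap\Gamma)$, and its Haar measure is the only $\exp\mathfrak{a}$-invariant probability measure on it. Moreover, $H=G$ if and only if no non-zero horizontal character vanishes on $\mathfrak{a}$.
\end{theorem}
A sequence $(\xi_k)_{k\in[K]}$ in $G/\Gamma$ is \emph{$\delta$-equidistributed} if $|\E_{k\in[K]}F(\xi_k)-\int F|\le\delta\|F\|_\Lip$ for every Lipschitz function $F$, where $\|F\|_\Lip$ is the sum of $\|F\|_\infty$ and the Lipschitz constant. We need the following special case of the quantitative equidistribution theorem.
\begin{theorem}[Green--Tao {\cite[Theorem 2.9]{gt}}]\label{thm:gt}
For every nilmanifold $G/\Gamma$ there is a constant $C$ with the following property. Let $w(k)$ be a finite product of terms $\exp(P(k)U)$, where $U\in\g$ and $P$ is a real polynomial of degree at most $2$, and let $0<\delta<1/2$. If $(w(k)\Gamma)_{k\in[K]}$ is not $\delta$-equidistributed then there is a horizontal character $\eta$ with
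\[
0<|\eta|\le\delta^{-C}\qquad\text{and}\qquad\|\eta(w(1))-\eta(w(0))\|_{\R/\Z}\le\delta^{-C}/K.
\]
\end{theorem}
Let $(X,\mu,(T_t))$ be an ergodic measure-preserving flow on a standard probability space, and write $T_tf:=f\circ T_t$. Recall that $t\mapsto T_tf$ is continuous in $L^2(\mu)$, and that $T_t$ is ergodic for all but countably many $t$.
\begin{theorem}[The nilfactor; Host--Kra \cite{hk}, Ziegler \cite{ziegler}]\label{thm:nilfactor}
There is a factor $\pi:X\to X_\infty$, where $X_\infty$ is an inverse limit of a sequence of ergodic nilflows under continuous factor maps, with the following property. If $f\in L^\infty(\mu)$ satisfies $\E(f|X_\infty)=0$, and if $T_{c_1},\ldots,T_{c_r}$ are ergodic, then
\[
\sup_{\|f_1\|_\infty,\ldots,\|f_r\|_\infty\le1}\left|\E_{l\in[L]}\int f\cdot\prod_{i=1}^rT_{lc_i}f_i\,d\mu\right|\to0\qquad(L\to\infty).
\]
\end{theorem}
\begin{proof}[Remarks on the proof]
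The usual van der Corput argument, which is uniform in the $f_i$, bounds the limit superior by the box seminorm of $f$ associated to $T_{c_1},\ldots,T_{c_r}$ \cite{host}. Box seminorms are symmetric in the commuting actions that define them, and are unchanged if one ergodic action is replaced by another \cite{host,fk}. This seminorm is therefore a Host--Kra seminorm of the flow. The factors associated to those seminorms are inverse limits of nilflows; see \cite{ziegler} and \cite{potts}.
\end{proof}
We take $\pi$ to be defined and equivariant on an invariant set of full measure, and write $\mu=\int\mu_\xi\,d\xi$ for the disintegration of $\mu$ over $X_\infty$.

Until Section \ref{sec:indep} it costs nothing to replace the sine by a more general function. Let $\A$ be the vector space of real-analytic functions $\T\to\R$ of mean zero. Given a finite family $(\phi_i)_{i\in I}$ of non-zero elements of $\A$, set
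\[
W:=\operatorname{span}\{(\phi_i(\theta))_{i\in I}:\theta\in\T\}\subset\R^I.
\]
The group $W$ acts on $X_\infty^I$ by $z\cdot(\xi_i)=(T_{z_i}\xi_i)$. By Theorem \ref{thm:orbit}, for each $\xi\in X_\infty$ the orbit closure of $(\xi,\ldots,\xi)$ carries a unique $W$-invariant probability measure, which we denote by $\m_\xi$. Each of its marginals is the Haar measure of $X_\infty$. These measures are consistent under the deletion of coordinates, and so $\m_\xi$ is also defined for a countable family.

Now suppose that $S$ is ergodic, and let $X:=Y\times[0,1)$ be its \emph{suspension flow}, defined by
\[
T_t(y,s):=(S^{\lfloor s+t\rfloor}y,\ s+t-\lfloor s+t\rfloor).
\]
Fix a non-zero $\phi\in\A$, and for $h\in\Z$ set $\phi_h(\theta):=\phi(\theta+h\omega)$. The $\phi_h$ are distinct, since $\omega/\pi$ is irrational.
\begin{definition}[The limiting process]\label{def:process}
For $x\in X$, let $\Prob_x$ be the law of the following random variables. Choose $\theta$ uniformly from $\T$. Independently, choose $(\xi_h)_{h\in\Z}$ according to the measure $\m_{\pi(x)}$ associated to the family $(\phi_h)_{h\in\Z}$, and set
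\[
\xi_h':=T_{h\phi_h(\theta)}\xi_h.
\]
Given these choices, choose points $x_h\in X$ independently with laws $\mu_{\xi_h'}$, and let $y_h$ be the $Y$-coordinate of $x_h$.
\end{definition}
Note that each individual $y_h$ has law $\nu$ and is independent of $\theta$. Note also that $\pi(y,0)$ is defined for almost every $y$.
\begin{theorem}[Existence of the Furstenberg system; precise statement]\label{thm:exist}
Suppose that $S$ is ergodic and let $a(n)=\lfloor n\phi(\omega n)\rfloor$. Let $I\subset\Z$ be finite, let $g_h\in L^\infty(\nu)$ for $h\in I$, and let $\chi\in C(\T)$. Then
\[
\E_{n\in[N]}\chi(\omega n)\prod_{h\in I}g_h(S^{a(n+h)}y)\to\int\chi(\theta)\prod_{h\in I}g_h(y_h)\,d\Prob_{(y,0)}\qquad\text{in }L^2(\nu).
\]
\end{theorem}
By the Stone--Weierstrass theorem this implies Theorem \ref{thm:exist.rough} for ergodic $S$, with $\kappa_y$ equal to the law of $(g(y_h))_{h\in\Z}$ under $\Prob_{(y,0)}$. For general $S$, apply Theorem \ref{thm:exist} to each ergodic component. Dominated convergence shows that the averages are Cauchy in $L^2(\nu)$, and passing to an almost-everywhere convergent subsequence shows that the limit is given by the same formula on almost every component. We may therefore assume that $S$ is ergodic in proving Theorem \ref{thm:structure}.

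\section{Oscillating sequences are locally quadratic}\label{sec:local}
For $\phi\in\A$ write $B_\phi(n):=n\phi(\omega n)$, and write $\Delta_uB(n):=B(n+u)-B(n)$.
\begin{lemma}\label{lem:steps}
Every sequence of values of $N$ tending to infinity has a subsequence along which the following holds. There are positive integers $u,v\ll\sqrt N$ with $\omega u,\omega v\to0$ in $\T$, and constants $(\alpha,\beta)\ne(0,0)$, such that for every $\phi\in\A$, uniformly for $|n|\le2N$, we have
\begin{equation}\label{eq:third}
\Delta_u^3B_\phi(n),\ \Delta_u^2\Delta_vB_\phi(n),\ \Delta_u\Delta_v^2B_\phi(n)=o(1)
\end{equation}
and
\begin{equation}\label{eq:second}
\Delta_u\Delta_vB_\phi(n)=D_\phi(n/N,\omega n)+o(1),\qquad\text{where }D_\phi(t,\theta):=\alpha t\phi''(\theta)+\beta\phi'(\theta).
\end{equation}
\end{lemma}
\begin{proof}
For an integer $w$ let $\varepsilon_w$ be the representative of $\omega w$ in $(-\pi,\pi]$. Translating $n$ by $w$ translates the argument of the function $t\phi(\theta)$ by $(w,\varepsilon_w)$. It follows that $\Delta_{w_1}\cdots\Delta_{w_k}B_\phi(n)$ is an average of
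\begin{equation}\label{eq:derivative}
t\phi^{(k)}(\theta)\prod_i\varepsilon_{w_i}+\phi^{(k-1)}(\theta)\sum_iw_i\prod_{j\ne i}\varepsilon_{w_j}
\end{equation}
over the points $(t,\theta)=(n,\omega n)+\sum s_i(w_i,\varepsilon_{w_i})$ with $s_i\in[0,1]$.

Let $q^-<q\le\sqrt N<q^+$ be consecutive denominators in the continued fraction of $\omega/2\pi$. Then $q\to\infty$, and
\[
|\varepsilon_q|<2\pi/\sqrt N,\qquad|\varepsilon_q|<|\varepsilon_{q^-}|,\qquad\pi<q|\varepsilon_{q^-}|<2\pi.
\]
Passing to a subsequence, we may assume that $\gamma:=q/(N|\varepsilon_q|)$ is either bounded or tends to infinity.

\medskip\noindent\textit{Case 1: $\gamma$ is bounded.} Set $u=v=q\lceil1/(|\varepsilon_q|\sqrt N)\rceil$. Then $1\le|\varepsilon_u|\sqrt N\le1+2\pi$ and $u=\gamma N|\varepsilon_u|\ll\sqrt N$. By (\ref{eq:derivative}) the third differences are $O(N^{-1/2})$. Along a further subsequence we obtain (\ref{eq:second}) with $\alpha=\lim N\varepsilon_u^2\ge1$ and $\beta=\lim2u\varepsilon_u$.

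\medskip\noindent\textit{Case 2: $\gamma\to\infty$.} Set $u=q$ and $v=q^-$, so that $N|\varepsilon_u|=o(q)$. The differences in (\ref{eq:third}) are $O(N|\varepsilon_u|\varepsilon_v^2+q\varepsilon_v^2)=O(1/q)$. Moreover, $N\varepsilon_u\varepsilon_v=o(1)$ and $v\varepsilon_u=o(q^2/N)=o(1)$. Along a further subsequence we therefore obtain (\ref{eq:second}) with $\alpha=0$ and $\beta=\lim q\varepsilon_v\ne0$.
\end{proof}
To prove that a sequence converges to a given limit, it suffices to show that every subsequence has a further subsequence that does so. In the proofs of Propositions \ref{prop:char} and \ref{prop:equi} we therefore assume that $N$ runs through a sequence given by Lemma \ref{lem:steps}.

For each $n$ define linear functionals on $\A$ by
\[
p_0^n\phi:=B_\phi(n),\qquad p_1^n\phi:=\Delta_uB_\phi(n)-\tfrac12\Delta_u^2B_\phi(n),\qquad p_2^n\phi:=\tfrac12\Delta_u^2B_\phi(n),
\]
and set $p^n(k):=p_0^n+kp_1^n+k^2p_2^n$. For fixed $\phi$, $k$ and $l$, Lemma \ref{lem:steps} shows that, uniformly for $n\in[N]$,
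\begin{equation}\label{eq:along.u}
B_\phi(n+ku)=p^n(k)\phi+o(1)
\end{equation}
and
\begin{equation}\label{eq:along.v}
p_1^{n+lv}\phi=p_1^n\phi+lD_\phi(n/N,\omega n)+o(1),\qquad p_2^{n+lv}\phi=p_2^n\phi+o(1).
\end{equation}
We will use three further observations. First, translating $n$ by $ku$ or $lv$ changes a bounded average over $[N]$ by $o(1)$. Second, the points $(n/N,\omega n)$ with $n\in[N]$ become equidistributed in $[0,1]\times\T$. The third is as follows.
\begin{lemma}\label{lem:level}
If $\phi\in\A$ is non-zero then every level set of $D_\phi$ in $[0,1]\times\T$ has measure zero.
\end{lemma}
\begin{proof}
Since $D_\phi$ is analytic and has mean zero, it suffices to show that it is not identically zero. If it were, then $\alpha\phi''=\beta\phi'=0$, and so $\phi$ would be constant, and hence zero.
\end{proof}

\section{Reduction to the nilfactor}\label{sec:char}
Throughout this section $(X,\mu,(T_t))$ is an arbitrary ergodic flow.
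\begin{prop}[The nilfactor is characteristic]\label{prop:char}
Let $\phi_1,\ldots,\phi_r\in\A$ be distinct and non-zero, let $\rho_1,\ldots,\rho_r:\T\to\R$ and $\chi:\T\to\C$ be continuous, and let $f_1,\ldots,f_r\in L^\infty(\mu)$. If $\E(f_i|X_\infty)=0$ for some $i$ then the averages
\begin{equation}\label{eq:AN}
A_N:=\E_{n\in[N]}\chi(\omega n)\prod_{i=1}^rT_{n\phi_i(\omega n)+\rho_i(\omega n)}f_i
\end{equation}
tend to zero in $L^2(\mu)$.
\end{prop}
The proof has two stages. We first difference along $u$ until only one of the functions remains. The times that are left are then linear along $v$, and we can apply Theorem \ref{thm:nilfactor}. The first stage is an instance of V. Bergelson's PET induction \cite{pet}, whose outcome we record in the following lemma. We write $\mathcal{C}$ for complex conjugation and $|\epsilon|$ for the sum of the entries of $\epsilon\in\{0,1\}^s$.
\begin{lemma}\label{lem:pet}
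Let $\phi_1,\ldots,\phi_r\in\A$ be non-zero. Then there are non-zero $\psi_1,\ldots,\psi_s\in\A$, and elements $\tau(\epsilon,d,k)\in\A$ indexed by $\{0,1\}^s\times\Z^s\times\Z$ with $\tau(0,d,k)=0$, such that the following holds. Let $p_0,p_1,p_2$ be linear functionals on $\A$, write $p(k)=p_0+kp_1+k^2p_2$, let $f,f_1,\ldots,f_r$ be bounded by $1$, and let $J\le K$. Then
\[
\left|\E_{k\in[K]}\int f\cdot\prod_{i=1}^rT_{p(k)\phi_i}f_i\,d\mu\right|^{2^s}\le\operatorname{Re}\E_d\E_{k\in[K]}\int\prod_{\epsilon\in\{0,1\}^s}\mathcal{C}^{|\epsilon|}T_{t_\epsilon}f\,d\mu+O_s(J/K),
\]
where $t_\epsilon=p_1\bigl(\sum_j\epsilon_jd_j\psi_j\bigr)+p_2\tau(\epsilon,d,k)$. Here the $d_j$ are independent, and each is the difference of two independent uniformly chosen elements of $[J]$.
\end{lemma}
We prove Lemma \ref{lem:pet} in Appendix \ref{ap:pet}.
\begin{proof}[Proof of Proposition \ref{prop:char}]
We may assume that $\chi$ and the $f_i$ are bounded by $1$, and that $f:=f_1$ satisfies $\E(f|X_\infty)=0$. Fix $J\le K$. Translating $n$ by $ku$, averaging over $k\in[K]$ and using (\ref{eq:along.u}) gives $\|A_N\|_2\le\E_{n\in[N]}\|F_n\|_2+o(1)$, where
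\[
F_n:=\E_{k\in[K]}\prod_{i=1}^rT_{p^n(k)\phi_i+\rho_i(\omega n)}f_i.
\]
Expand the first factor in $\|F_n\|_2^2=\int F_n\overline{F_n}$, and compose the $k$th integrand with $T_{-p^n(k)\phi_1-\rho_1(\omega n)}$. The result is an average of the type considered in Lemma \ref{lem:pet}, for the non-zero functions $-\phi_1,\phi_2-\phi_1,\ldots,\phi_r-\phi_1$. That lemma and Jensen's inequality give
\begin{equation}\label{eq:after.pet}
\|A_N\|_2^{2^{s+1}}\le\E_d\E_{k\in[K]}\left|\E_{n\in[N]}\int\prod_\epsilon\mathcal{C}^{|\epsilon|}T_{t_\epsilon(n)}f\,d\mu\right|+O(J/K)+o(1),
\end{equation}
where $t_\epsilon(n)=p_1^n\psi_\epsilon+p_2^n\tau(\epsilon,d,k)$ and $\psi_\epsilon:=\sum_j\epsilon_jd_j\psi_j$.

Each $d_j$ takes any given value with probability at most $1/J$. With probability at least $1-2^s/J$, therefore, we have $\psi_\epsilon\ne0$ for every $\epsilon\ne0$. Fix such a $d$, and fix $k$. For $c=(c_\epsilon)_{\epsilon\ne0}$ define
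\[
M_L(c):=\sup_{(b_\epsilon)}\left|\E_{l\in[L]}\int f\cdot\prod_{\epsilon\ne0}\mathcal{C}^{|\epsilon|}T_{b_\epsilon+lc_\epsilon}f\,d\mu\right|,
\]
the supremum being over real $b_\epsilon$. This is a continuous function of $c$. We have $t_0(n)=0$, and (\ref{eq:along.v}) gives
\[
t_\epsilon(n+lv)=t_\epsilon(n)+lD_{\psi_\epsilon}(n/N,\omega n)+o(1).
\]
Translating $n$ by $lv$ and averaging over $l\in[L]$, we see that the limit superior of the absolute value in (\ref{eq:after.pet}) is at most the mean of $M_L((D_{\psi_\epsilon}(t,\theta))_{\epsilon\ne0})$ over $[0,1]\times\T$. By Lemma \ref{lem:level}, for almost every $(t,\theta)$ each of the times $D_{\psi_\epsilon}(t,\theta)$ gives an ergodic transformation. Theorem \ref{thm:nilfactor} and dominated convergence therefore show that this mean tends to zero as $L\to\infty$.

We conclude that $\limsup\|A_N\|_2^{2^{s+1}}\ll1/J+J/K$, and the proposition follows on taking $K=J^2$ large.
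\end{proof}

\section{Equidistribution on nilmanifolds}\label{sec:equi}
We now evaluate the averages (\ref{eq:AN}) on the nilfactor, and deduce Theorems \ref{thm:exist} and \ref{thm:iid}.
\begin{prop}\label{prop:equi}
Let $G/\Gamma$ be an ergodic nilflow, let $\xi\in G/\Gamma$, and let $\phi_1,\ldots,\phi_r\in\A$ be non-zero. Then the sequence
\[
(\omega n,\,T_{n\phi_1(\omega n)}\xi,\ldots,T_{n\phi_r(\omega n)}\xi)
\]
is equidistributed with respect to the product of the Haar measure of $\T$ and $\m_\xi$.
\end{prop}
\begin{proof}
We first claim that if $\phi\in\A$ is non-zero then the numbers $\Delta_uB_\phi(n)$, $n\in[N]$, become equidistributed modulo $1$. Indeed, for a non-zero integer $j$, translation by $lv$ and (\ref{eq:along.v}) give
\[
|\E_{n\in[N]}e(j\Delta_uB_\phi(n))|\le\E_{n\in[N]}|\E_{l\in[L]}e(jlD_\phi(n/N,\omega n))|+o(1).
\]
By Lemma \ref{lem:level} the right-hand side tends to zero when $N\to\infty$ and then $L\to\infty$.

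Regard $\xi$ as the identity coset, and let $M$ be the nilmanifold supporting $\m_\xi$. If $\eta$ is a non-zero horizontal character of $M$ then $\phi_\eta(\theta):=\eta((\phi_i(\theta)A)_i)$ is a linear combination of the $\phi_i$, and is non-zero by Theorem \ref{thm:orbit}. Fix $\delta$ and $K$, and set
\[
w_n(k):=\bigl(\exp((p^n(k)\phi_i)A)\bigr)_{i=1}^r.
\]
If the image of $(w_n(k))_{k\in[K]}$ in $M$ is not $\delta$-equidistributed then Theorem \ref{thm:gt} gives
\[
\|\Delta_uB_{\phi_\eta}(n)\|_{\R/\Z}\le\delta^{-C}/K
\]
for one of $O_\delta(1)$ non-zero characters $\eta$. By the claim, the proportion of $n\in[N]$ for which this happens is $O_\delta(1/K)+o(1)$.

Now let $F$ be a Lipschitz function on $M$ of mean zero, and let $\chi\in C(\T)$. Translation by $ku$ and (\ref{eq:along.u}) show that
\[
\limsup_{N\to\infty}\left|\E_{n\in[N]}\chi(\omega n)F\bigl((T_{n\phi_i(\omega n)}\xi)_i\bigr)\right|\le\|\chi\|_\infty\|F\|_\Lip(\delta+O_\delta(1/K)).
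\]
Letting $K\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}
\begin{corollary}[Limit formula]\label{cor:limit}
For arbitrary $f_i\in L^\infty(\mu)$, the averages (\ref{eq:AN}) converge in $L^2(\mu)$ to
\[
\Psi(x):=\int_\T\int\chi(\theta)\prod_{i=1}^r\E(f_i|X_\infty)(T_{\rho_i(\theta)}\xi_i)\,d\m_{\pi(x)}(\xi_1,\ldots,\xi_r)\,\frac{d\theta}{2\pi}.
\]
\end{corollary}
\begin{proof}
By Proposition \ref{prop:char} we may replace each $f_i$ by $\E(f_i|X_\infty)$. On bounded subsets of $L^\infty(\mu)$, both $A_N$ and $\Psi$ depend continuously on the $f_i$ in $L^2(\mu)$, uniformly in $N$. We may therefore assume that the $f_i$ are continuous functions on a single nilflow, and apply Proposition \ref{prop:equi}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Assume that $\chi$ and the $g_h$ are bounded by $1$. Apply Corollary \ref{cor:limit} to the suspension flow, with $f_h(y,s):=g_h(y)$ and $\rho_h:=h\phi_h$. Since
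\begin{equation}\label{eq:shifted}
B_\phi(n+h)=n\phi_h(\omega n)+\rho_h(\omega n),
\end{equation}
the theorem asserts precisely that $A_N(y,0)\to\Psi(y,0)$ in $L^2(\nu)$. It remains to pass from convergence on $X$ to convergence on the null set $Y\times\{0\}$.

Let $0\le s\le\delta<1$. Proposition \ref{prop:equi}, applied to the flow on $\R/\Z$, shows that $B_\phi(n)$ is equidistributed modulo $1$. Hence
\[
|A_N(y,s)-A_N(y,0)|\le2|I|\delta+o(1)
\]
uniformly in $y$ and $s$. The measure $\m_{\pi(y,s)}$ is obtained from $\m_{\pi(y,0)}$ by applying $T_s$ in each coordinate, and $\|T_sf_h-f_h\|_1\le2\delta$, and so we also have $|\Psi(y,s)-\Psi(y,0)|\le2|I|\delta$. Averaging over $s\in[0,\delta]$ and using Corollary \ref{cor:limit} gives
\[
\limsup_{N\to\infty}\|A_N(\cdot,0)-\Psi(\cdot,0)\|_{L^2(\nu)}\le4|I|\delta,
\]
and $\delta$ was arbitrary.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:iid}]
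The group of eigenfrequencies of the suspension flow is $\Lambda(S)$. If $G/\Gamma$ is one of the nilflows making up $X_\infty$ then $\eta\mapsto\eta(A)$ embeds its group of horizontal characters in $\Lambda(S)$.

In case (i) we have $\Lambda(S)=\Z$, and so $\g/[\g,\g]$, and hence $\g$, has dimension at most $1$. Thus $L^2(X_\infty)$ is spanned by eigenfunctions, and these are functions of $s$ alone. The conditional expectation on $X_\infty$ of any function of $y$ is therefore constant, and so the $y_h$ are independent.

In case (ii), let $I\subset\Z$ be finite. If a horizontal character $(\eta_h)_{h\in I}$ of $(G/\Gamma)^I$ vanishes on $(\sin(\theta+h\omega)A)_{h\in I}$ for every $\theta$ then $\sum_h\eta_h(A)e^{ih\omega}=0$, and so every $\eta_h$ is zero. By Theorem \ref{thm:orbit}, $\m_\xi$ is the product of Haar measures, and again the $y_h$ are independent.
\end{proof}
\begin{remark}
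If $\phi\in\A$ is not a trigonometric polynomial then the $y_h$ are independent for \emph{every} ergodic $S$. Indeed, a relation $\sum c_h\phi_h=0$ forces the Laurent polynomial $\sum c_hz^h$ to vanish at infinitely many of the points $e^{ij\omega}$. Hence $W=\R^I$ for every finite $I$.
\end{remark}
\begin{example}\label{ex:rotation}
Let $\phi=\sin$, and write $b(n):=n\sin\omega n$. Then
\[
b(n+1)+b(n-1)-2\cos\omega\cdot b(n)=2\sin\omega\cos\omega n,
\]
and so $\Delta(n):=a(n+1)+a(n-1)-2\cos\omega\cdot a(n)$ is bounded. By Proposition \ref{prop:equi} the sequence $(\omega n,b(n))$ is equidistributed in $\T\times\R/\Z$, and so $\E_{n\in[N]}\Delta(n)e^{-i\omega n}\to\sin\omega$. For small $\beta>0$ we therefore have
\[
\E_{n\in[N]}e(\beta\Delta(n))e^{-i\omega n}=2\pi i\beta\sin\omega+O(\beta^2)+o(1),
\]
which is bounded away from zero.

Let $S$ be translation by $(\beta,2\beta\cos\omega)$ on the closed subgroup of $(\R/\Z)^2$ generated by this point, and let $g$ be a bounded Borel injection. Up to a unimodular factor independent of $n$, the quantity $e(\beta\Delta(n))$ is a product of characters of $S^{a(n-1)}y$, $S^{a(n)}y$ and $S^{a(n+1)}y$. Theorem \ref{thm:exist} therefore shows that $e^{i\theta}$ has non-zero conditional expectation on the process $(g(y_h))$. As we check in Section \ref{sec:bernoulli}, shifting this process corresponds to adding $\omega$ to $\theta$. Thus $e^{i\omega}$ is an eigenvalue of the Furstenberg system, and $m=1$ in Theorem \ref{thm:structure}.
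\end{example}

\section{Independence of past and future}\label{sec:indep}
From now on $\phi=\sin$, and we write $\lambda:=e^{i\omega}$. In this section we fix an ergodic nilflow $G/\Gamma$ and a point in it, which we regard as the identity coset. We let $(\xi_h)_{h\in\Z}$ be distributed according to the corresponding measure $\m$. Constants may depend on these data and on $\omega$.
\begin{definition}[Regular partition]
A finite partition $\mathcal{Q}$ of $G/\Gamma$ is \emph{regular} if the set of points lying within distance $\delta$ of a cell other than their own has measure $O(\delta)$. We write $\mathcal{Q}(\xi)$ for the cell containing $\xi$.
\end{definition}
Dividing a fundamental domain into small coordinate boxes gives regular partitions of arbitrarily small diameter.
\begin{prop}[The past is almost independent of the future]\label{prop:indep}
Let $\mathcal{Q}$ be a regular partition, and let $t_h$ be real numbers with $|t_h|\le|h|$. Define
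\[
Z^-:=(\mathcal{Q}(T_{t_h}\xi_h))_{-N\le h\le0}\qquad\text{and}\qquad Z^+:=(\mathcal{Q}(T_{t_h}\xi_h))_{K\le h\le K^2}.
\]
Then the $\ell^1$-distance between the joint law of $(Z^-,Z^+)$ and the product of their laws tends to zero as $K\to\infty$, uniformly in $N$ and in the $t_h$.
\end{prop}
When $\lambda$ is transcendental, as it is for the sequence $n\sin n$, we in fact have exact independence.
\begin{proof}[Proof of Proposition \ref{prop:indep} when $\lambda$ is transcendental]
Let $V\subset\R$ be the $\Q$-span of the coordinates of $A$ in a rational basis of $\g$. Since $V$ is finite dimensional, by clearing denominators we may choose a basis of the $\Q(\lambda)$-span of $V$ in which the coordinates of every element of $V$ are rational polynomials in $\lambda$, of degree less than some $K_0$. The elements of $\sum_{h\le0}\lambda^hV$ then have coordinates involving only powers of $\lambda$ below $K_0$. Hence, for $K\ge K_0$,
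\begin{equation}\label{eq:disjoint}
\Bigl(\sum_{h\le0}\lambda^hV\Bigr)\cap\Bigl(\sum_{h\ge K}\lambda^hV\Bigr)=\{0\}.
\end{equation}
Let $M^-$ and $M^+$ be the nilmanifolds supporting the laws of $(\xi_h)_{-N\le h\le0}$ and $(\xi_h)_{K\le h\le K^2}$. A horizontal character $\eta^\pm$ of $M^\pm$ extends to a rational linear functional on the corresponding power of $\g$. Its value on $(\sin(\theta+h\omega)A)_h$ is therefore $\operatorname{Im}(e^{i\theta}\kappa^\pm)$, where $\kappa^-$ and $\kappa^+$ lie in the first and second of the spaces in (\ref{eq:disjoint}), respectively.

If $\eta^-+\eta^+$ vanishes on these vectors for all $\theta$ then $\kappa^-+\kappa^+=0$. By (\ref{eq:disjoint}) we then have $\kappa^\pm=0$, and so $\eta^\pm=0$ by Theorem \ref{thm:orbit}. The same theorem, applied to $M^-\times M^+$, now shows that the joint law is the Haar measure of this product.
\end{proof}
For the rest of the section we assume that $\lambda$ is algebraic, with minimal polynomial $P$ over $\Q$. The form of Proposition \ref{prop:indep} is modelled on Y. Katznelson's treatment of toral automorphisms \cite{katz}, and our use of Theorem \ref{thm:gt} follows that of A. Gorodnik and R. Spatzier \cite{gs} for automorphisms of nilmanifolds. In our setting the automorphism need not preserve a lattice, and so we work with a Markov chain in its place.

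The sequences in $\g^\Z$ annihilated by $P(\sigma)$ form a finite-dimensional space defined over $\Q$. This space contains the sequences $(\sin(\theta+h\omega)A)_{h\in\Z}$. Let $E$ be the smallest rational subspace containing them, let $\h\subset\g^\Z$ be the Lie algebra generated by $E$, and set $H:=\exp\h\subset G^\Z$. Since $\g$ is nilpotent, $\h$ is finite dimensional. The shift $\sigma$ preserves $E$, and so is a rational automorphism of $\h$. It is diagonalisable over $\C$, because $\h\otimes\C$ is generated by eigenvectors, and $P(\sigma)$ vanishes on $\h/[\h,\h]$. Write
\[
\h=\h^u\oplus\h^{cs}
\]
for the decomposition according to eigenvalues of modulus greater than $1$ and at most $1$. Both summands are subalgebras; the first may be zero.

For an interval $I\subset\Z$, the projection of $\h$ to $\g^I$ is the smallest rational subalgebra containing the vectors $(\sin(\theta+h\omega)A)_{h\in I}$. The elements of $\h$ satisfy a common linear recurrence, and so this projection is injective once $|I|$ is at least some $d$. For such $I$ the group
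\[
\Gamma_I:=\{\gamma\in H:\gamma_h\in\Gamma\text{ for all }h\in I\}
\]
is a lattice in $H$, and Theorem \ref{thm:orbit} identifies the law of $(\xi_h)_{h\in I}$ with the Haar measure of $H/\Gamma_I$. In particular, $\m$ is invariant under $\sigma$ and under left multiplication by $H$.
\begin{lemma}\label{lem:markov}
If $d$ is large enough then $\zeta_j:=(\xi_j,\ldots,\xi_{j+d-1})$ is a stationary Markov chain on $M:=H/\Gamma_{[0,d)}$.
\end{lemma}
\begin{proof}
The natural map $\Gamma_{[-1,l)}/\Gamma_{[-1,l]}\to\Gamma_{[0,l)}/\Gamma_{[0,l]}$ is injective. By shift invariance, the finite index $[\Gamma_{[0,l)}:\Gamma_{[0,l]}]$ is therefore non-increasing in $l$, and we choose $d$ so that it is constant for $l\ge d$.

Conditionally on $(\xi_h)_{-N\le h<d}=w\Gamma_{[-N,d)}$, the point $(\xi_h)_{0\le h\le d}$ is $w\gamma\Gamma_{[0,d]}$, where $\gamma$ is uniform in $\Gamma_{[-N,d)}/\Gamma_{[-N,d]}$. By the choice of $d$ this set maps bijectively to $\Gamma_{[0,d)}/\Gamma_{[0,d]}$. The conditional law thus depends only on $\zeta_0$.
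\end{proof}
Write $\Gamma_0:=\Gamma_{[0,d)}$. Given $K$, choose a normal subgroup $\Gamma'$ of finite index in $\Gamma_0$ that is contained in $\Gamma_{[0,K+d)}$. The $K$-step transition operator of the chain is then
\[
\mathcal{M}^KF(w\Gamma_0)=\E_{\gamma\in\Gamma_0/\Gamma'}F(\sigma^K(w\gamma)\Gamma_0).
\]
Writing $F_u(\zeta):=F(u\zeta)$ for $u\in H$, we have
\begin{equation}\label{eq:equivariance}
\mathcal{M}^K(F_u)=(\mathcal{M}^KF)_{\sigma^{-K}(u)}.
\end{equation}
The source of mixing is that $\sigma$ expands every horizontal character, either in the real sense or $p$-adically.
\begin{lemma}\label{lem:expand}
There are $c,C>0$ such that for every non-zero horizontal character $\eta$ of $M$ and every $K\ge0$, at least one of the following numbers is at least $ce^{cK}|\eta|^{-C}$: the norm of the restriction of $\eta\circ\sigma^K$ to $\h^u$; and the least integer $q\ge1$ such that $q\,\eta\circ\sigma^K$ is a horizontal character of $M$.
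\end{lemma}
We prove Lemma \ref{lem:expand} in Appendix \ref{ap:expand}. It has the following consequence.
\begin{lemma}\label{lem:mixing}
There is $c>0$ such that for every large $K$ there is a random element $u$ of $\exp\h^u$ with $|\log u|\le e^{-cK}$ such that
\[
\left|\E_u\mathcal{M}^KF(u\zeta)-\int_MF\right|\le e^{-cK}\|F\|_\Lip
\]
for every $\zeta\in M$ and every Lipschitz function $F$.
\end{lemma}
\begin{proof}
Set $L:=\lceil e^{c_1K}\rceil$, with $c_1>0$ so small that the lower bound in Lemma \ref{lem:expand} is at least $L^3$ whenever $|\eta|\le L$ and $K$ is large. Choose, independently and uniformly, a point $U$ in the ball of radius $L^{-2}$ in $\h^u$, an integer $j\in[L]$, and representatives $\gamma,\gamma_1$ of elements of $\Gamma_0/\Gamma'$. Set $u:=\exp(jU)$. Since $\gamma\gamma_1^j$ is uniform in $\Gamma_0/\Gamma'$ for each $j$, for $\zeta=w\Gamma_0$ we have
\[
\E_u\mathcal{M}^KF(u\zeta)=\E_{U,\gamma,\gamma_1}\E_{j\in[L]}F\bigl(\sigma^K(\exp(jU)w\gamma\gamma_1^j)\Gamma_0\bigr).
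\]
Let $\delta:=L^{-c_2}$, with $c_2>0$ small. If the sequence in the inner average is not $\delta$-equidistributed then Theorem \ref{thm:gt} gives a horizontal character with $0<|\eta|\le\delta^{-C}\le L$ and
\begin{equation}\label{eq:resonance}
\|\eta(\sigma^KU)+\eta(\sigma^K\gamma_1)\|_{\R/\Z}\le\delta^{-C}/L.
\end{equation}
Fix such an $\eta$. By Lemma \ref{lem:expand}, either $\eta(\sigma^KU)$ modulo $1$ has a density bounded by $O(1)$, or $\eta(\sigma^K\gamma_1)$ is uniform on $q^{-1}\Z/\Z$ for some $q\ge L^3$. These two variables are independent, and so in either case (\ref{eq:resonance}) has probability $O(\delta^{-C}/L)$.

Summing over $\eta$, we see that $\delta$-equidistribution fails with probability at most $\delta^{-O(1)}/L$, which is at most $\delta$ if $c_2$ is small enough. The quantity to be estimated is therefore at most $3\delta\|F\|_\Lip$. Since $|\log u|\le1/L$, the lemma follows.
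\end{proof}
\begin{proof}[Proof of Proposition \ref{prop:indep} when $\lambda$ is algebraic]
Let $\alpha(\zeta)$ be the conditional law of $Z^-$ given $\zeta_0=\zeta$, and let $\beta(\zeta)$ be the conditional law of $Z^+$ given $\zeta_K=\zeta$. We regard these as probability vectors, and measure all errors in $\ell^1$. By Lemma \ref{lem:markov}, the joint law of $(Z^-,Z^+)$ is
\[
\int_M\alpha\otimes\mathcal{M}^K\beta.
\]
We will show that $\alpha$ is almost invariant in the directions $\h^u$, and $\beta$ in the directions $\h^{cs}$. This will allow us to smooth $\beta$ and apply Lemma \ref{lem:mixing}.

Let $U\in\h$. Replacing $\xi_h$ by $\exp(U_h)\xi_h$ multiplies $T_{t_h}\xi_h$ by $\exp(\operatorname{Ad}(\exp t_hA)U_h)$, and so moves it a distance $O((1+|h|)^C|U_h|)$. Since $T_{t_h}\xi_h$ is Haar distributed and $\mathcal{Q}$ is regular, the same bound holds for the probability that its cell changes. If $U\in\h^u$ then $|U_h|\ll e^{-c|h|}|U|$ for $h\le0$, whilst if $U\in\h^{cs}$ then $|U_h|\ll|U|$ for $h\ge0$. Now $\m$ is invariant under multiplication by $u\in\exp\h^u$, which replaces $\zeta_0$ by $u\zeta_0$, and under multiplication by $\sigma^{-K}(v)$ with $v\in\exp\h^{cs}$, which replaces $\zeta_K$ by $v\zeta_K$. Summing over $h$, we obtain
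\begin{equation}\label{eq:invariance}
\int_M\|\alpha_u-\alpha\|_1\ll|\log u|,\qquad\int_M\|\beta_v-\beta\|_1\ll K^{C_0}|\log v|
\end{equation}
for some constant $C_0$, uniformly in $N$ and in the $t_h$.

Set $\delta:=K^{-C_0-1}$. Fix smooth probability densities supported in the unit balls of $\h^{cs}$ and $\h^u$, rescale them to the balls of radius $\delta$, and use them to choose $\log v$ and $\log u'$ independently. Define
\[
\beta'(\zeta):=\E_v\beta(v\zeta),\qquad\beta''(\zeta):=\E_{u'}\beta'(u'\zeta)=\E_{v,u'}\beta(vu'\zeta).
\]
The map $(v,u')\mapsto vu'$ is a diffeomorphism near the identity, and so $vu'$ has a smooth density on $H$ with $C^1$-norm $\delta^{-O(1)}$. It follows that
\[
\beta''(\zeta)=\int_Mk(\zeta,\zeta')\beta(\zeta')\,d\zeta',
\]
where each function $k(\cdot,\zeta')$ has integral $1$ and Lipschitz norm $K^{O(1)}$. Let $u$ be given by Lemma \ref{lem:mixing}. Applying that lemma to these functions gives
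\begin{equation}\label{eq:smoothed}
\sup_\zeta\Bigl\|\E_u\mathcal{M}^K\beta''(u\zeta)-\int_M\beta\Bigr\|_1\le K^{O(1)}e^{-cK}.
\end{equation}
On the other hand, (\ref{eq:equivariance}) gives
\[
\mathcal{M}^K\beta''(u\zeta)=\E_{u'}\mathcal{M}^K\beta'(\sigma^{-K}(u')u\zeta),
\]
and $\sigma^{-K}(u')u$ is an element of $\exp\h^u$ whose logarithm has norm $O(1/K)$. Changing variables in the integral, and using the two estimates in (\ref{eq:invariance}) in turn, we find that
\begin{align*}
\int_M\alpha(\zeta)\otimes\E_u\mathcal{M}^K\beta''(u\zeta)\,d\zeta&=\int_M\alpha\otimes\mathcal{M}^K\beta'+O(1/K)\\
&=\int_M\alpha\otimes\mathcal{M}^K\beta+O(1/K).
\end{align*}
By (\ref{eq:smoothed}) the left-hand side is $\int\alpha\otimes\int\beta+O(1/K)$, as required.
\end{proof}

\section{The Bernoulli property}\label{sec:bernoulli}
We now prove Theorem \ref{thm:structure}. Recall that the $\bar d$-distance between two laws on words of length $n$ is the least expected proportion of disagreements in a coupling of them.
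\begin{definition}[Relatively very weak Bernoulli]
Let $\mathcal{R}$ be a factor of a measure-preserving system, and let $(Z_h)_{h\in\Z}$ be the process generated by a finite partition. The partition is \emph{very weak Bernoulli relative to $\mathcal{R}$} if for every $\varepsilon>0$ there is an $n$ such that the following holds for every $N$. The conditional law of $(Z_1,\ldots,Z_n)$ given $\mathcal{R}$ and $(Z_{-N},\ldots,Z_0)$ is, on average, within $\bar d$-distance $\varepsilon$ of its conditional law given $\mathcal{R}$ alone.
\end{definition}
We use the following form of the relative version of D. Ornstein's theory \cite{ornstein}.
\begin{theorem}[Thouvenot \cite{th1,th2}; see also Rahe \cite{rahe}]\label{thm:thouvenot}
Let $\mathcal{R}$ be a zero-entropy factor of an ergodic system.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Among partitions with a given number of cells, those that are very weak Bernoulli relative to $\mathcal{R}$ form a closed set in the partition metric.
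\item Suppose that the system is generated by $\mathcal{R}$ and an increasing sequence of finite partitions, each very weak Bernoulli relative to $\mathcal{R}$. Then it is the direct product of $\mathcal{R}$ and a Bernoulli factor.
\end{enumerate}
\end{theorem}
We also need two standard facts about the \emph{Pinsker factor} $\Pi(\mathcal{G})$, the largest zero-entropy factor of a factor $\mathcal{G}$; see \cite[Chapter 18]{glasner}. First, the Pinsker factor of the product of a zero-entropy system $\mathcal{R}$ and a Bernoulli shift is $\mathcal{R}$. Second, if $\mathcal{G}$ and $\mathcal{R}$ are factors of a common system and $\mathcal{R}$ has zero entropy then
\begin{equation}\label{eq:pinsker}
\E(F|\mathcal{R}\vee\Pi(\mathcal{G}))=\E(F|\Pi(\mathcal{G}))\qquad\text{for all }F\in L^2(\mathcal{G}).
\end{equation}
\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $y$ such that $\xi:=\pi(y,0)$ is defined, and let $\theta$ and $(\xi_h')$ be as in Definition \ref{def:process}. By Proposition \ref{prop:equi} and (\ref{eq:shifted}), their joint law is the limiting distribution of the sequence
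\[
\bigl(\omega n,(T_{B_\phi(n+h)}\xi)_{h\in\Z}\bigr).
\]
It is therefore invariant under the map that adds $\omega$ to $\theta$ and shifts $(\xi_h')$. Adjoin independent uniform variables $r_h\in[0,1]$, and call the resulting system $(\Omega,\Theta)$. Let $\mathcal{R}$ be the factor generated by $\theta$. We may realise $x_h$ as a fixed measurable function of $(\xi_h',r_h)$. The Furstenberg system is then the factor $\mathcal{G}$ of $\Omega$ generated by $g(y_0)$, which is a function of $(\xi_0',r_0)$.

Take a regular partition of one of the nilflows making up $X_\infty$, and form its product with a finite partition of $[0,1]$. Call any coarsening of such a product, applied to $(\xi_0',r_0)$, a \emph{basic} partition. Every finite partition depending only on $(\xi_0',r_0)$ is a limit of basic partitions with the same number of cells. Conditionally on $\theta$, Proposition \ref{prop:indep} applies with $t_h=h\sin(\theta+h\omega)$. Its conclusion survives adjoining the independent variables $r_h$ and coarsening, and so holds for every basic partition, uniformly in $\theta$.

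This has two consequences. First, if $F$ and $F'$ are bounded functions of $\theta$ and of finitely many translates of a basic partition then
\[
\E(F\cdot F'\circ\Theta^K|\mathcal{R})-\E(F|\mathcal{R})\,\E(F'\circ\Theta^K|\mathcal{R})\to0
\]
in $L^1$ as $K\to\infty$. By approximation the same is true for all $F,F'\in L^2(\Omega)$. Every invariant function is therefore $\mathcal{R}$-measurable, and so $\Omega$ is ergodic. Second, taking $n=K^2$ and discarding the first $K$ coordinates, we see that every basic partition is very weak Bernoulli relative to $\mathcal{R}$. By Theorem \ref{thm:thouvenot} (i), so is every finite partition depending only on $(\xi_0',r_0)$.

Theorem \ref{thm:thouvenot} (ii) now shows that $\Omega$ is the product of $\mathcal{R}$ and a Bernoulli shift, and hence that $\Pi(\mathcal{G})\subset\mathcal{R}$. By (\ref{eq:pinsker}),
\begin{equation}\label{eq:same.law}
\E(F|\mathcal{R})=\E(F|\Pi(\mathcal{G}))\qquad\text{for all }F\in L^2(\mathcal{G}).
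\end{equation}
The process $(g(y_h))$ thus has the same conditional law given $\Pi(\mathcal{G})$ as given $\mathcal{R}$. It follows that every finite partition depending only on $g(y_0)$ is very weak Bernoulli relative to $\Pi(\mathcal{G})$. A second application of Theorem \ref{thm:thouvenot} (ii) shows that $\mathcal{G}$ is the product of $\Pi(\mathcal{G})$ and a Bernoulli shift. As a factor of $R_\omega$, the system $\Pi(\mathcal{G})$ is isomorphic to $R_{m\omega}$ for some $m\ge0$.

Finally, if the Bernoulli shift is trivial then $g(y_0)$ is a function of $\theta$. Since it is also independent of $\theta$, it is constant.
\end{proof}
\begin{remark}
It follows from (\ref{eq:same.law}) that $\Pi(\mathcal{G})$ is generated by the conditional law of $(g(y_h))$ given $\theta$. The integer $m$ can therefore be read from Definition \ref{def:process}. It is zero if this law is essentially independent of $\theta$, and otherwise $2\pi/m$ is its least period as a function of $\theta$.
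\end{remark}
\begin{proof}[Proof of Corollary \ref{cor:noncommuting}]
It suffices to prove almost-everywhere convergence along any subsequence given by Theorem \ref{thm:exist.rough}. By the ergodic theorem, for almost every $y$ the sequence $f(S'^{\,n}y)$ has a unique Furstenberg system. This system has zero entropy, and its zeroth coordinate has mean $\E(f|\mathcal{I}_{S'})(y)$. Every limit point of the averages is the integral of the product of the two zeroth coordinates in some joining of this system with $\mathcal{G}$.

Since $y_0$ is independent of $\theta$, (\ref{eq:same.law}) shows that $\E(g(y_0)|\Pi(\mathcal{G}))$ is the constant $\E(g|\mathcal{I}_S)(y)$. By (\ref{eq:pinsker}), applied in the joining, the integral is $\E(f|\mathcal{I}_{S'})(y)\,\E(g|\mathcal{I}_S)(y)$.
\end{proof}

\appendix
\section{Differencing of quadratic families}\label{ap:pet}
In this appendix we prove Lemma \ref{lem:pet}. We use van der Corput's inequality in the form
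\begin{equation}\label{eq:vdc}
\|\E_{k\in[K]}w_k\|^2\le\operatorname{Re}\E_d\E_{k\in[K]}\langle w_k,w_{k+d}\rangle+O(J/K),
\end{equation}
where the $w_k$ are vectors of norm at most $1$ in a Hilbert space and $d$ is the difference of two independent uniform elements of $[J]$.
\begin{proof}[Proof of Lemma \ref{lem:pet}]
We construct averages $\Lambda_j(d_1,\ldots,d_j)$, where $\Lambda_0$ is the average on the left-hand side of the lemma. Each is the mean over $k\in[K]$ of the integral of a product of factors of the following two kinds.
\begin{itemize}
\item \emph{Main factors} $\mathcal{C}^{|\epsilon|}T_{q(k)}f$, one for each $\epsilon\in\{0,1\}^j$, with
\[
q(k)=p_1\Bigl(\sum_{i\le j}\epsilon_id_i\psi_i\Bigr)+p_2(\tau'+k\tau).
\]
These are said to have \emph{type} $0$. For $\epsilon=0$ we have $\tau=\tau'=0$.
\item \emph{Auxiliary factors} $T_{q(k)}F$, with $q(k)=p(k)\phi+kp_2\tau$, where $\phi\in\{\phi_1,\ldots,\phi_r\}$ and $F$ is bounded by $1$ and independent of $k$. These are said to have type $\phi$.
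\end{itemize}
The elements $\tau,\tau'\in\A$ may depend on the factor and on $d_1,\ldots,d_j$, but not on the $p_i$. The number of factors of each type does not depend on the $d_i$.

Suppose that $\Lambda_j$ has an auxiliary factor $T_{q_*(k)}F_*$, with $q_*(k)=p(k)\phi_*+kp_2\tau_*$, and let $G_k$ be the product of the other factors. Then
\[
|\Lambda_j|\le\|\E_{k\in[K]}T_{-q_*(k)}G_k\|_2,
\]
and so (\ref{eq:vdc}) gives
\begin{equation}\label{eq:step}
|\Lambda_j|^2\le\operatorname{Re}\E_d\Lambda_{j+1}+O(J/K),\qquad\Lambda_{j+1}:=\E_{k\in[K]}\int G_k\cdot T_{q_*(k)-q_*(k+d)}\overline{G_{k+d}}\,d\mu,
\end{equation}
where $d=d_{j+1}$. Each factor of $G_k$, of type $\phi$ and with time $q(k)$, appears in $\Lambda_{j+1}$ once unchanged and once conjugated. The conjugated copy has time
\[
q(k)+\Delta_d(q-q_*)(k)=q(k)+dp_1(\phi-\phi_*)+p_2\bigl((2kd+d^2)(\phi-\phi_*)+d(\tau-\tau_*)\bigr).
\]
The main factors therefore retain the required form, with $\psi_{j+1}:=-\phi_*$. So do the auxiliary factors, once we absorb translations independent of $k$ into $F$. If $\phi=\phi_*$ then the two times differ by a quantity independent of $k$, and the two copies combine into a single auxiliary factor.

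This step thus reduces the number of factors of type $\phi_*$ by one and creates no new types. We repeat it until that type has disappeared, and then turn to the next. After finitely many steps, $s$ say, only main factors remain. Iterating (\ref{eq:step}) with the Cauchy--Schwarz inequality gives $|\Lambda_0|^{2^s}\le\operatorname{Re}\E_{d_1,\ldots,d_s}\Lambda_s+O_s(J/K)$, as required.
\end{proof}

\section{Growth of horizontal characters}\label{ap:expand}
\begin{proof}[Proof of Lemma \ref{lem:expand}]
Since $P(\sigma)$ vanishes on $\h/[\h,\h]$, the rational linear functionals on $\h/[\h,\h]$ form a vector space over the number field $F:=\Q(\lambda)$, with $\lambda\eta:=\eta\circ\sigma$. The horizontal characters of $M$ form a finitely generated subgroup. We may therefore identify this space with $F^r$ in such a way that the coordinates of every horizontal character are algebraic integers.

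As $\omega/\pi$ is irrational, $\lambda$ is not a root of unity. By Kronecker's theorem there is an absolute value $|\cdot|_v$ on $F$, extending either the usual absolute value on $\Q$ or a $p$-adic one, such that $|\lambda|_v>1$. Let $\eta_i$ be a non-zero coordinate of $\eta$. It is an algebraic integer whose conjugates are all $O(|\eta|)$, and so the product formula gives $|\eta_i|_v\gg|\eta|^{-C}$. Hence
\begin{equation}\label{eq:valuation}
|\lambda^K\eta_i|_v\gg|\lambda|_v^K|\eta|^{-C}.
\end{equation}
If $v$ is $p$-adic then, since $q\lambda^K\eta_i$ is an algebraic integer, we have $q\ge|q|_v^{-1}\ge|\lambda^K\eta_i|_v$. The lemma then follows from (\ref{eq:valuation}).

If $v$ comes from an embedding $\iota:F\to\C$ then the $\Q$-linear map $\eta\mapsto\iota(\eta_i)$ is evaluation at a vector of $(\h/[\h,\h])\otimes\C$. This is an eigenvector of $\sigma$ with eigenvalue $\iota(\lambda)$. Since $\sigma$ is diagonalisable and $|\iota(\lambda)|>1$, it lifts to a vector $U_i\in\h^u\otimes\C$, which does not depend on $\eta$ or $K$. We then have $|\eta(\sigma^KU_i)|=|\lambda^K\eta_i|_v$, and the lemma again follows from (\ref{eq:valuation}).
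\end{proof}

\end{document}
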